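# A nondegenerate functional law of the iterated logarithm and an integral test for all weakly hypoelliptic diffusions at time zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every smooth stochastic differential equation satisfying the weak Hörmander condition at its starting point obeys a functional law of the iterated logarithm (LIL) at time zero, with a limit set of full dimension at each positive time. The coordinates and scales are read off from Lie brackets. Within a natural class of rescalings, Hörmander's condition is also necessary and the scales are unique. We then sharpen the law to a Kolmogorov–Erdős integral test for smooth functions of an arbitrary smooth diffusion. The test always has the form $\int_0\lambda^\kappa(\log\lambda)^m e^{-\lambda^2/2}\,dt/t$, with $\kappa$ rational and $m$ a nonnegative integer. No nondegeneracy of the extremal controls is assumed.

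## 1. Introduction

For a real Brownian motion $W$, Khinchin's law states that
$$\limsup_{t\to0}\frac{W_t}{\sqrt{2t\log\log t^{-1}}}=1\quad\text{a.s.}$$
It has two classical refinements. Strassen's theorem [Str] identifies the limit points of the rescaled paths with the unit ball of the Cameron–Martin space. The test of Kolmogorov, Petrovsky and Erdős [Erd] says that, for monotone $\lambda$, the inequality $W_t>\sqrt t\,\lambda(t)$ holds at arbitrarily small times exactly when $\int_0\lambda e^{-\lambda^2/2}\,dt/t$ diverges.

We establish both refinements for the equation
$$dx_t=X_0(x_t)\,dt+\sum_{i=1}^kX_i(x_t)\circ dB^i_t,\qquad x_0=x,\tag{1.1}$$
where $X_0,\dots,X_k$ are smooth vector fields near $x\in\mathbf R^d$. Every Itô equation with smooth coefficients can be written in this way.

Functional LILs for diffusions go back to Baldi [Bal] and Caramellino [Car]. The main theorem of Carfagnini, Földes and Herzog [CFH, Theorem 2.6] extends them to equations in which the noise spreads through the drift. That theorem is conditional. A rescaling with convergent coefficients must be supplied, and the resulting limit set may be degenerate. Földes and Herzog [FH] later gave an algorithm producing a diagonal rescaling for "noise propagating" equations with polynomial drift and additive diagonal noise. Even under Hörmander's condition, diagonal rescalings can confine the limit to a hypersurface (Example 3.1).

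Among related results, Lachal [Lac] studied upper and lower classes for the iterated Kolmogorov diffusion, which is Gaussian. Functional LILs for multiple Wiener integrals are treated in [GK]. A low-order almost sure expansion for kinetic equations appears in [RR].

This paper has two main results.

* **Theorem 2.2** removes the rescaling hypotheses of [CFH] for all smooth equations, and needs none of the structural hypotheses of [FH]. It holds on the whole time axis. It also shows that the limit set is nondegenerate, that the scales are forced, and that Hörmander's condition is the exact condition for a full-dimensional law.
* **Theorem 2.3** replaces the LIL for a coordinate, or for any smooth function of the process, by a necessary and sufficient integral test.

Two limitations should be noted. We need smooth coefficients, whereas the conditional theorem of [CFH] allows locally Lipschitz ones. Also, if the leading part of a function takes only one sign, we obtain the test for that sign and for the absolute value, but we do not determine the smaller excursions of the opposite sign.

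Several ingredients are borrowed. Our coordinates are the privileged coordinates of control theory [BS, Bel]; see [Pao] for their use with a drift of weight two. We adapt them to the ordered pairs of exponents used in [FH]; a related grading occurs in [BAW]. The integral test uses Laplace's method on Wiener space [BA], a Lyapunov–Schmidt reduction, sojourn times in the spirit of Berman [Ber], and subanalytic volume asymptotics [LR, CLR]. For tails of homogeneous functions of finite-dimensional random vectors, see [HKP, Iev]. The main additional difficulty here is to control the duration of a high excursion uniformly over a possibly singular set of extremals (Lemmas 6.4 and 6.5).

Section 2 states the results and Section 3 gives examples. Section 4 collects the tools taken from the literature. The proofs occupy Sections 5 and 6.

## 2. Setting, Notation and Main Results

All statements concern the germ of the path at time zero. After a cutoff, we may therefore assume that the $X_i$, and all smooth functions $\varphi(t,y)$ considered near $o=(0,x)$, have compact support.

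Let $H$ be the space of absolutely continuous $f:[0,\infty)\to\mathbf R^k$ with $f_0=0$ and $|f|^2:=\int_0^\infty|\dot f_s|^2ds<\infty$. We say that a family of processes $y^\epsilon$ *obeys the LIL with limit set* $\mathcal K$ if the following holds almost surely: every sequence $\epsilon_n\to0$ has a subsequence along which $y^{\epsilon_n}$ converges locally uniformly on $[0,\infty)$, and the set of all such limits is $\mathcal K$.

### 2.1. Orders and principal parts

Put $V_0=\partial_t+X_0$ and $V_i=X_i$ for $i\ge1$. For a word $w=i_1\cdots i_n$ in the letters $0,\dots,k$, let $V_w=V_{i_1}\cdots V_{i_n}$. With the convention $f^0_t=t$, define
$$J_\emptyset=1,\qquad J_{wi}(f)_t=\int_0^tJ_w(f)_s\,\dot f^i_s\,ds .$$

The letter $0$ has degree $(2,0)$ and every other letter has degree $(1,1)$. The degree $\deg w=(a(w),b(w))$ is the sum of the degrees of the letters. In particular, $a(w)\equiv b(w)\pmod 2$. For $\gamma=(a,b)$ set
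$$\psi_\gamma(\epsilon)=\epsilon^{a/2}(2\log\log\epsilon^{-1})^{b/2}.$$
Write $(a,b)\prec(a',b')$ if $a<a'$, or if $a=a'$ and $b>b'$. Thus $\gamma\prec\gamma'$ means $\psi_{\gamma'}=o(\psi_\gamma)$. This total order is compatible with addition, and only finitely many words have degree below a given one.

The *order* of $\varphi$ is
$$\operatorname{ord}\varphi=\min\{\deg w: V_w\varphi(o)\ne0\},\qquad \min\emptyset=\infty .$$
If the order is finite, the *principal part* of $\varphi$ is
$$\hat\varphi(f)_t=\sum_{\deg w=\operatorname{ord}\varphi}V_w\varphi(o)\,J_w(f)_t .$$

**Proposition 2.1.** *If $\operatorname{ord}\varphi=\infty$, then a.s. $\varphi(t,x_t)=o(t^N)$ for every $N$. If $\operatorname{ord}\varphi=\gamma$ is finite, then $\varphi(\epsilon t,x_{\epsilon t})/\psi_\gamma(\epsilon)$ obeys the LIL with limit set $\{\hat\varphi(f):|f|\le1\}$, and $\hat\varphi(\cdot)_t\not\equiv0$ for every $t>0$. The LIL holds jointly for finitely many functions, with a common $f$.*

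### 2.2. The functional law

The degree of an iterated Lie bracket of $X_0,\dots,X_k$ is the sum of the degrees of its letters. A single field counts as a bracket. Let $\mathcal F_\gamma\subset\mathbf R^d$ be spanned by the values at $x$ of the brackets of degree $\preceq\gamma$, with $X_0$ itself excluded. Put $D=\dim\bigcup_\gamma\mathcal F_\gamma$. The weak Hörmander condition at $x$ is
$$D=d.\tag{H}$$

Choose such brackets $Y_1,\dots,Y_D$, of degrees $\gamma_1\preceq\dots\preceq\gamma_D$, so that $\{Y_j(x):\gamma_j\preceq\gamma\}$ is a basis of $\mathcal F_\gamma$ for every $\gamma$. If $D<d$, complete them to a basis at $x$ by constant fields $Y_{D+1},\dots,Y_d$. Let $Y_0=V_0$ and $\gamma_0=(2,0)$. The map
$$\Psi(u_0,\dots,u_d)=e^{u_dY_d}\circ\cdots\circ e^{u_1Y_1}\circ e^{u_0Y_0}(o)$$
defines coordinates $u_j(t,y)$ near $o$, with $u_0=t$. If $X_0(x)=0$, then $u_1,\dots,u_d$ do not depend on $t$.

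Give a monomial $u^\alpha$ in $u_0,\dots,u_D$ the degree $\deg\alpha=\sum\alpha_j\gamma_j$. For $1\le j\le D$, let $Q_{ij}$ be the sum of those terms in the Taylor series of $V_iu_j$ that involve only $u_0,\dots,u_D$ and have degree $\gamma_j-\deg i$. It depends only on $u_0,\dots,u_{j-1}$. Hence the triangular system
$$\dot g^j_t=\sum_{i=0}^kQ_{ij}(t,g^1_t,\dots,g_t^{j-1})\,\dot f^i_t,\qquad g_0=0,\qquad 1\le j\le D,\tag{2.1}$$
has a global solution $g(f)$ for every $f\in H$.

Call a function $\psi$ *admissible* if $\psi(\epsilon)\ge\epsilon^N$ for some $N$ and all small $\epsilon$, and if $\psi/\psi_\gamma$ has a limit in $[0,\infty]$ for every $\gamma$. All finite products of real powers of $\epsilon$, $\log\epsilon^{-1}$, $\log\log\epsilon^{-1},\dots$ are admissible.

**Theorem 2.2.** *For every smooth equation (1.1) the following hold.*

1. *The processes*
$$y^\epsilon_t=\Big(\frac{u_j(\epsilon t,x_{\epsilon t})}{\psi_{\gamma_j}(\epsilon)}\Big)_{1\le j\le D}$$
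*obey the LIL with limit set $\mathcal K=\{g(f):|f|\le1\}$. For $j>D$, a.s. $u_j(t,x_t)=o(t^N)$ for every $N$.*
2. *For every $t>0$, the compact set $\{g_t:g\in\mathcal K\}\subset\mathbf R^D$ is the closure of its interior.*
3. *Let $(t,\varphi_1,\dots,\varphi_d)$ be any smooth coordinates at $o$, and let $\psi_1,\dots,\psi_d$ be admissible. Suppose that a.s. the vector $(\varphi_j(\epsilon,x_\epsilon)/\psi_j(\epsilon))_{j\le d}$ stays bounded as $\epsilon\to0$ and has a limit set of positive Lebesgue measure. Then (H) holds. Moreover, after a permutation of the indices, $\operatorname{ord}\varphi_j=\gamma_j$ and $\psi_j/\psi_{\gamma_j}$ has a limit in $(0,\infty)$.*

### 2.3. The integral test

**Theorem 2.3.** *Let $\varphi$ have order $(a,b)$ with $b\ge1$, and suppose that $M:=\max_{|f|\le1}\hat\varphi(f)_1>0$. There are $\kappa\in\mathbf Q$ and an integer $m\ge0$, depending only on $\hat\varphi$, with the following property. For every nonincreasing $\lambda:(0,t_0]\to[2,\infty)$ with $\lambda(0+)=\infty$,*
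$$\mathbf P\{\varphi(t,x_t)>Mt^{a/2}\lambda(t)^b\text{ for arbitrarily small }t\}=0\text{ or }1$$
*according as*
$$\int_0^{t_0}\lambda(t)^\kappa\,(\log\lambda(t))^m\,e^{-\lambda(t)^2/2}\,\frac{dt}t$$
*converges or diverges.*

By Proposition 2.1, the condition $M>0$ holds for at least one of $\pm\varphi$. This gives a test for $|\varphi|$ in all cases. If the two maxima agree, use the larger of the two integrands. Otherwise the sign with the smaller maximum is irrelevant by the LIL, because convergence of the integral forces $\lambda^2\ge(2-o(1))\log\log t^{-1}$.

If $b=0$, then $\varphi(t,x_t)\sim ct^{a/2}$ is deterministic to first order. Subtracting $\varphi(t,e^{tX_0}x)$ makes every $V_0^n\varphi(o)$ vanish, so the difference has $b\ge1$ or infinite order. Under (H), only functions with zero Taylor series at $o$ have infinite order (Lemma 5.1).

Taking $\lambda^2=2\log\log t^{-1}+c\log\log\log t^{-1}$ in Theorem 2.3 gives the second term of the LIL:
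$$\limsup_{t\to0}\frac{\big(\varphi(t,x_t)_+/(Mt^{a/2})\big)^{2/b}-2\log\log t^{-1}}{\log\log\log t^{-1}}=\kappa+2\quad\text{a.s.}$$

The exponents come from a deterministic finite-dimensional integral. Multiply $\varphi$ by a constant so that $M=1/b$, and put
$$p_t(f)=t^{-a/2}\hat\varphi(f)_t,\qquad q_t=p_t-\tfrac1b,\qquad G_t(f)=\tfrac12(|f|^2-1)-q_t(f)+Kq_t(f)^2 .$$
The constant $K=K(b)$ is fixed in Lemma 6.2. **We omit the subscript $t$ when $t=1$.** That lemma shows that
$$G(f)\asymp(|f|-1)^2+\big(|f|^b/b-p(f)\big),\qquad |f|\le3,\tag{2.2}$$
where $\asymp$ means equality up to bounded positive factors.

Differentiating the iterated integrals gives
$$\frac d{dt}p_t(f)=t^{-1}\hat\beta_t(f)+t^{-1/2}\hat\sigma_t(f)\cdot\dot f_t ,\tag{2.3}$$
where $\hat\beta_t$ and $\hat\sigma_t$ are continuous homogeneous polynomials on $H$ of degrees $b$ and $b-1$. For a number $\lambda\geq1$ set
$$\bar\rho_t(f)=1+\lambda|\nabla\hat\beta_t(f)|+\lambda^2|\hat\beta_t(f)|+\lambda^2|\hat\sigma_t(f)|^2 .$$

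Let $E\subset H$ be a subspace of finite dimension $n$, chosen large enough as specified in Section 6.2. For $v\in E$ with $|v|\le2$, there is a unique $h=h(v)\in v+E^\perp$ such that $|h-v|\le\frac12$ and $h-\nabla p(h)\in E$. Then, as $\lambda\to\infty$,
$$\lambda^\kappa(\log\lambda)^m\asymp N(\lambda):=\lambda^{n-1}\int_{\mathcal V_\lambda}\bar\rho(h(v))\,dv,\qquad \mathcal V_\lambda=\{|v|\le2:G(h(v))\le\lambda^{-2}\}.\tag{2.4}$$

## 3. Examples

All processes in this section start at the origin.

**Example 3.1 (nonlinear coordinates are needed).** Consider
$$dx_1=dB,\qquad dx_2=x_1\,dt,\qquad dx_3=(x_1x_2+x_1^5)\,dt .$$
The coordinates have orders $(1,1)$, $(3,1)$ and $(6,2)$. The corresponding diagonal rescaling has its limit paths in the surface $y_3=y_2^2/2$.

In the coordinates $u=(x_1,x_2,x_3-x_2^2/2)$ we have $X_1=\partial_1$ and $X_0=u_1\partial_2+u_1^5\partial_3$. Hence (H) holds, with degrees $(1,1)$, $(3,1)$, $(7,5)$. Up to constant factors, the nondegenerate limit paths are $(f,\int f,\int f^5)$. No linear form in $x$ has order $(7,5)$. By Theorem 2.2(3), no linear change of coordinates followed by admissible scales gives a full-dimensional law.

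**Example 3.2 (fractions and logarithms occur).** Let $x_t=B_t$ in $\mathbf R^k$, and let $\varphi$ be a homogeneous polynomial with maximum $M>0$ on the unit sphere. We may take $E=\{(t\wedge1)v:v\in\mathbf R^k\}$, and then $h(v)=v$. On $\mathcal V_\lambda$ we have $|\hat\sigma|\asymp1$. Thus (2.2) and (2.4) give
$$N(\lambda)\asymp\lambda^k\operatorname{area}\{\theta\in S^{k-1}:M-\varphi(\theta)\le\lambda^{-2}\}.$$

* For $\varphi=|x|^2$ we recover the classical values $(\kappa,m)=(k,0)$.
* For $\varphi=|x|^{2j}-x_1^{2j}$ on $\mathbf R^2$ we get $(\kappa,m)=(2-1/j,\,0)$.
* For $\varphi=|x|^4-x_1^2x_2^2$ on $\mathbf R^3$ we get $(\kappa,m)=(2,1)$.

**Example 3.3.** The system
$$dx_1=(x_1^2-x_2^2)\,dt,\qquad dx_2=2x_1x_2\,dt+dB$$
is one of the examples of [CFH]. The function $\varphi=-x_1$ has order $(4,2)$ and principal part $\int_0^tf^2$. So $M=4/\pi^2$, attained at $\pm h_*$, where $h_*$ is proportional to $\sin(\pi t/2)$ on $[0,1]$.

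The top eigenvalue is simple, so $G\asymp\operatorname{dist}(\cdot,\pm h_*)^2$ and $\mathcal V_\lambda$ has volume $\asymp\lambda^{-n}$. Here $\hat\sigma=0$, and $\hat\beta(f)$ is proportional to $f_1^2-2\int_0^1f^2$. This vanishes at $\pm h_*$ with nonzero gradient. Hence $\bar\rho\asymp\lambda$ on $\mathcal V_\lambda$, and $\kappa=m=0$. Almost surely, the inequality
$$-x_1(t)>\frac8{\pi^2}t^2\big(\log\log t^{-1}+c\log\log\log t^{-1}\big)$$
therefore holds at arbitrarily small times if and only if $c\le1$.

## 4. Iterated Integrals, Wiener Chaos and Volumes

### 4.1. Iterated Itô integrals

Put $B_t^0=t$, $I_\emptyset=1$ and $I_{wi}(t)=\int_0^tI_w\,dB^i$. We use [CFH] only through the following special case.

**Theorem 4.1** ([CFH, Theorem 2.6 and Lemma 2.9]). *For every $N$, the family $(I_w(\epsilon\,\cdot)/\psi_{\deg w}(\epsilon))_{a(w)\le N}$ obeys the LIL with limit set $\{(J_w(f))_{a(w)\le N}:|f|\le1\}$.*

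To see that the cited results apply, note that the rescaled integrals solve
$$dy_{w0}=y_w\,dt,\qquad dy_{wi}=(2\log\log\epsilon^{-1})^{-1/2}y_w\,d(\epsilon^{-1/2}B^i_{\epsilon t}),\quad i\ge1 .$$
The rescaling is diagonal, and the control system neither depends on $\epsilon$ nor explodes. So [CFH] gives the statement on $[0,1]$. Replacing $\epsilon$ by $T\epsilon$ gives it on $[0,T]$. By induction on $w$, the map $f\mapsto J_w(f)$ is continuous from the weakly compact unit ball to the locally uniform topology. The limit set is thus compact, and a diagonal argument gives the statement on $[0,\infty)$.

Let $L_0=V_0+\frac12\sum_{i\ge1}V_i^2$ and $L_i=V_i$ for $i\ge1$, and define $L_w$ like $V_w$. Iterating Itô's formula gives
$$\varphi(t,x_t)=\sum_{a(w)\le N}L_w\varphi(o)I_w(t)+O(t^{N/2+1/4})\quad\text{a.s. as }t\to0.\tag{4.1}$$
Indeed, the remainder is a finite sum of iterated integrals with bounded integrands, over words with $a(w)\ge N+1$. Its supremum on $[0,t]$ has $L^2$ norm $O(t^{(N+1)/2})$. Chebyshev's inequality and the Borel–Cantelli lemma along $t=2^{-j}$ give (4.1).

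### 4.2. Wiener chaos

See [Jan] for the standard facts used here. Write $W_l(\mathsf f)$ for the multiple Wiener integral of a symmetric kernel $\mathsf f\in H^{\otimes l}$, and $B(f)=W_1(f)$. Let $\mathcal P_j$ be the space of variables $F=\sum_{l\le j}W_l(\mathsf f_l)$. Hypercontractivity gives $\|F\|_s\le s^{j/2}\|F\|_2$ for $s\ge2$. For $h\in H$,
$$W_l(\mathsf f)(B+h)=\sum_{i\le l}\binom li W_i\big(\langle\mathsf f,h^{\otimes(l-i)}\rangle\big).\tag{4.2}$$
Also, $I_w(t)=W_{b(w)}(\mathsf f)$ with $\langle\mathsf f,h^{\otimes b(w)}\rangle=J_w(h)_t$.

Let $\Pi$ be the orthogonal projection onto a finite-dimensional subspace of $H$, and let $\mathcal B$ be a centered ball in that subspace. Write $B=\xi+\eta$, where $\xi=\Pi B$ is a standard Gaussian vector independent of $\eta$. In terms of normalized Hermite polynomials, every $F\in\mathcal P_j$ has the form
$$F=\sum_{|\alpha|\le j}\mathrm{He}_\alpha(\xi)F_\alpha(\eta),\qquad F_\alpha\in\mathcal P_{j-|\alpha|},\quad\|F_\alpha\|_2\le\|F\|_2 .$$
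Define the $\eta$-measurable variable
$$F^*=\sup_{\xi\in\mathcal B}\big(|F|+|\nabla_\xi F|\big).$$
The only part of $F$ that has order $j$ in $\eta$ is $W_j((\Pi^\perp)^{\otimes j}\mathsf f_j)$. Hence, for $j\ge1$ and $s\ge2$,
$$\|F^*\|_s\le C_j\|(\Pi^\perp)^{\otimes j}\mathsf f_j\|\,s^{j/2}+C'\|F\|_2\,s^{(j-1)/2},\tag{4.3}$$
where $C'$ depends only on $j$ and on the dimension and radius of $\mathcal B$.

### 4.3. Volumes of sublevel sets

By [LR, CLR], the volume of the fibers of a bounded globally subanalytic family is a polynomial in globally subanalytic functions of the parameter and their logarithms. With one parameter, Puiseux expansion gives the following statement.

**Theorem 4.2.** *Let $\mathsf G,\omega\ge0$ be functions on a closed ball of $\mathbf R^n$ such that $\mathsf G$ and $\omega^2$ are real analytic near the ball. Then $\Omega(s)=\int_{\mathsf G\le s^2}\omega$ either vanishes for small $s$, or satisfies $\Omega(s)\sim cs^r(\log s^{-1})^m$ as $s\to0$, with $c>0$, $r\in\mathbf Q$ and $m$ a nonnegative integer.*

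In the second case, $\Omega(z/\lambda)\le C(1+z)^C\Omega(1/\lambda)$ for all $z>0$ and $\lambda\ge1$. In both cases, therefore,
$$\int e^{-\lambda^2\mathsf G/2}\omega=\int_0^\infty ze^{-z^2/2}\,\Omega(z/\lambda)\,dz\le C\,\Omega(1/\lambda)+Ce^{-c\lambda^2}.\tag{4.4}$$

## 5. Proof of Proposition 2.1 and Theorem 2.2

*Proof of Proposition 2.1.* The difference $L_w-V_w$ is a combination of operators $V_{w'}$ with $\deg w'\prec\deg w$. Hence
$$L_w\varphi(o)=V_w\varphi(o)\quad\text{whenever }\deg w\preceq\operatorname{ord}\varphi.\tag{5.1}$$
For infinite order, the claim now follows from (4.1). For order $\gamma=(a,b)$, use (4.1) with $N=a$ and divide by $\psi_\gamma(\epsilon)$. By Theorem 4.1, the terms of degree $\succ\gamma$ tend to zero locally uniformly, and the terms of degree $\gamma$ obey the stated joint LIL.

Suppose that $\hat\varphi(\cdot)_t\equiv0$ for one $t>0$. By scaling, this holds for all $t>0$. All words of degree $\gamma$ have length $n=(a+b)/2$. Let $\dot f$ take values $v_1,\dots,v_n\in\mathbf R^k$ on consecutive intervals of lengths $s_1,\dots,s_n$, and put $v_l^0=1$. Then $J_{i_1\cdots i_n}(f)_{s_1+\dots+s_n}$ is a polynomial in $s$, and its coefficient of $s_1\cdots s_n$ is $\prod_lv_l^{i_l}$. Distinct words give distinct monomials in $v$. So $V_w\varphi(o)=0$ for all $w$ of degree $\gamma$, a contradiction. ∎

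If $\operatorname{ord}\varphi\succeq\gamma$, write $[\varphi]_\gamma=\sum_{\deg w=\gamma}V_w\varphi(o)J_w$. Part 1 of the next lemma is the usual argument for privileged coordinates (compare [Bel]), applied to our degrees.

**Lemma 5.1.**

1. *The order of $\varphi$ is the least degree of a monomial in $u_0,\dots,u_D$ that occurs in the Taylor series of $\varphi\circ\Psi$ at $0$. It is infinite if there is no such monomial.*
2. *Suppose that $\operatorname{ord}\varphi\succeq\gamma$, and let $Q$ be the sum of the terms of degree $\gamma$ among these monomials. Then $[\varphi]_\gamma(f)_t=Q(t,\hat u_1(f)_t,\dots,\hat u_D(f)_t)$.*

*Proof.* (1) For $\alpha=(\alpha_0,\dots,\alpha_D)$ we have $\partial^\alpha(\varphi\circ\Psi)(0)=Y^\alpha\varphi(o)$, where $Y^\alpha=Y_0^{\alpha_0}\cdots Y_D^{\alpha_D}$. Apart from $V_0$ itself, the brackets of the $V_i$ coincide with those of the $X_i$. So $Y^\alpha$ is a combination of operators $V_w$ with $\deg w=\deg\alpha$. This gives one inequality.

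For the other, let $A_1,\dots,A_l$ be brackets of the $V_i$ of total degree $\preceq\gamma$. We claim that the functional $\varphi\mapsto A_1\cdots A_l\varphi(o)$ is a combination of the functionals $Y^\alpha\varphi(o)$ with $\deg\alpha\preceq\gamma$. We argue by induction on $l$.

Exchanging two adjacent factors changes the product by a product of $l-1$ brackets of the same total degree. By the induction hypothesis, we may therefore reorder factors freely. The leftmost factor $A$ enters only through its value at $o$, so it can be replaced by a constant combination of the $Y_j$ with $\gamma_j\preceq\deg A$. Move each factor in turn to the left, make this replacement, and finally sort the factors. This proves the claim. Applying it to $V_w$ proves (1).

(2) By (1), $\operatorname{ord}u_j=\gamma_j$ for $j\le D$, and $[\varphi]_\gamma=[Q(u)]_\gamma$. Let $z^\epsilon$ solve
$$\dot z=\sum_{i=0}^k\psi_{\deg i}(\epsilon)V_i(z)\dot f^i,\qquad z_0=o.$$
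Iterating the fundamental theorem of calculus shows that $\chi(z_t^\epsilon)/\psi_{\gamma'}(\epsilon)\to[\chi]_{\gamma'}(f)_t$ whenever $\operatorname{ord}\chi\succeq\gamma'$. Apply this to $Q(u)$ and to each $u_j$, and use $\psi_{\gamma'+\gamma''}=\psi_{\gamma'}\psi_{\gamma''}$. ∎

*Proof of Theorem 2.2.* (1) By Lemma 5.1, $u_j$ has order $\gamma_j$ for $j\le D$ and infinite order for $j>D$. Since $V_{wi}u_j=V_w(V_iu_j)$, we have $\operatorname{ord}V_iu_j\succeq\gamma_j-\deg i$ for $j\le D$, and
$$\frac d{dt}\hat u_j(f)_t=\sum_{i=0}^k[V_iu_j]_{\gamma_j-\deg i}(f)_t\,\dot f^i_t .$$
By Lemma 5.1(2), this is the system (2.1). Thus $g^j=\hat u_j$, and Proposition 2.1 applies.

(2) Fix $t>0$. We first show that the polynomials $f\mapsto g^j(f)_t$, $1\le j\le D$, are algebraically independent. Suppose that $Q(g(f)_t)=0$ for all $f$, with $Q\ne0$. Replacing $f$ by $cf$ and separating powers of $c$, we may assume that the degrees of all monomials of $Q$ have the same second component. Their first components then differ by even integers.

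Multiply the monomials by suitable powers of $u_0/t$. This gives a nonzero polynomial $\tilde Q(u_0,\dots,u_D)$ of a single degree $\gamma$, with $\tilde Q(t,\cdot)=Q$. By Lemma 5.1, $\tilde Q(u)$ has order $\gamma$, and its principal part vanishes identically at time $t$. This contradicts Proposition 2.1.

Take finite-dimensional spaces $E_1\subset E_2\subset\cdots$ with dense union in $H$. The ideals of polynomials vanishing on $\{g(f)_t:f\in E_l\}$ are prime and decrease with $l$. By what we have just proved, their intersection is zero. Chains of prime ideals in $\mathbf R[u_1,\dots,u_D]$ have length at most $D$, so one of these ideals is zero.

By the Jacobian criterion for algebraic independence, some $D\times D$ minor of the differential of $f\mapsto g(f)_t$ is a nonzero continuous polynomial on $H$. The map is therefore a submersion on a dense open set. Every point of this set with $|f|<1$ is mapped to an interior point of $\{g_t:g\in\mathcal K\}$. This proves (2).

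(3) Each $\varphi_j$ has a finite order $\gamma_j'$, since otherwise the $j$-th component tends to zero. If $\psi_j/\psi_{\gamma'_j}$ tended to $0$, that component would be unbounded by Proposition 2.1. If the ratio tended to $\infty$, the component would tend to zero. So the limit lies in $(0,\infty)$.

By Lemma 5.1(2), the limit set is contained in the image of a polynomial map $(Q_j(1,\cdot))_{j\le d}:\mathbf R^D\to\mathbf R^d$, where $Q_j$ has degree $\gamma_j'$. By Sard's theorem, $D=d$ and the Jacobian of this map is not identically zero. Expanding the determinant gives a permutation $\pi$ with $\gamma_j'\succeq\gamma_{\pi(j)}$ for all $j$.

On the other hand, the matrix $(\partial\varphi_j/\partial u_l(o))_{1\le j,l\le d}$ is invertible. By Lemma 5.1(1), there is a permutation $\pi'$ with $\gamma'_j\preceq\gamma_{\pi'(j)}$ for all $j$. Summing over $j$ shows that all these inequalities are equalities. ∎

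## 6. Proof of Theorem 2.3

We use the notation of Section 2.3, with $M=1/b$. Until Section 6.5, $\lambda$ is a large number. Constants do not depend on $\lambda$, $t\in[1,2]$, $h$ or $v$. Until $E$ has been fixed, constants that depend on $E$ are written $C_E$.

### 6.1. A stationary process

By (4.1) and (5.1),
$$\varphi(t,x_t)=t^{a/2}\big(Z_t+O(t^{1/4})\big),\qquad Z_t=t^{-a/2}\sum_{a(w)=a}L_w\varphi(o)I_w(t).\tag{6.1}$$
Write $dZ_t=\beta_t\,dt/t+\sigma_t\cdot dB_t/\sqrt t$. The law of the process $(Z,\beta,\sigma)$ is invariant under $t\mapsto ct$.

Since $a(w)\equiv b(w)\pmod2$, the variables $Z_t$ and $\beta_t$ have chaos components only of orders $b,b-2,\dots$, and $\sigma_t$ only of orders $b-1,b-3,\dots$. The kernels of orders $b$, $b$ and $b-1$ define the polynomials $p_t$, $\hat\beta_t$ and $\hat\sigma_t$, respectively. Put
$$S_t=\lambda^{2-b}Z_t-\lambda^2/b,\qquad\rho_t=1+\lambda^{2-b}|\beta_t|+\lambda^{4-2b}|\sigma_t|^2,\qquad\mathcal R(\lambda)=\mathbf E[\rho_1;|S_1|\le1].$$

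The key estimate is the following.

**Proposition 6.1.** *There are $\kappa\in\mathbf Q$ and an integer $m\ge0$ such that (2.4) holds and*
$$\mathbf P\Big\{\max_{[1,2]}Z\ge\lambda^b/b\Big\}\asymp\Phi(\lambda):=\lambda^\kappa(\log\lambda)^me^{-\lambda^2/2}.$$

For a random variable $F$, write $F^h=F(B+\lambda h)$. For $|h|\le3$, formula (4.2) and the parity of the chaos orders give
$$\begin{aligned}S^h_t&=\lambda^2q_t(h)+\lambda B(\nabla p_t(h))+R_t,\\ \lambda^{2-b}\beta^h_t&=\lambda^2\hat\beta_t(h)+\lambda B(\nabla\hat\beta_t(h))+R'_t,\\ \lambda^{2-b}\sigma_t^h&=\lambda\hat\sigma_t(h)+R''_t.\end{aligned}\tag{6.2}$$
The remainders belong to $\mathcal P_b$ and have $L^2$ norms at most $C$.

Given a ball as in Section 4.2, set $\rho_t^*=1+(\lambda^{2-b}\beta_t^h)^*+\sum_i((\lambda^{2-b}\sigma_t^{i,h})^*)^2$. This variable dominates $\rho^h_t$ when $\xi$ lies in the ball. By (4.3) and (6.2),
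$$\|\rho_t^*\|_2\le C\bar\rho_t(h),\tag{6.3}$$
with $C$ depending on the ball only through its dimension and radius.

### 6.2. Reduction to finite dimension

**Lemma 6.2.** *There is $K=K(b)$ such that $G_t\ge q_t^2$ on $H$. Moreover, (2.2) holds, and*
$$|f-\nabla p_t(f)|^2+(|f|-1)^2\le CG_t(f),\qquad|f|\le3.\tag{6.4}$$

*Proof.* Brownian scaling is an isometry of $H$, so we may take $t=1$. By homogeneity, $1+bq(f)=bp(f)\le|f|^b$. For $K$ large,
$$(1+bq)_+^{2/b}\ge1+2q-2(K-1)q^2\quad\text{for all real }q.$$
Near $q=0$ this is Taylor's formula, and elsewhere the right side is negative. Hence $G\ge q^2$.

The function $G$ is nonnegative, and its first two derivatives are bounded on the ball of radius $4$. Taylor's formula at the point $f-\nabla G(f)/C$ therefore gives $|\nabla G(f)|^2\le CG(f)$ for $|f|\le3$. The identities
$$\nabla G=f-\nabla p+2Kq\nabla p,\qquad|f|^2-1=2G+2q-2Kq^2$$
now give (6.4). Finally, put $r=|f|^b/b-p\ge0$. Then $G=r+Kq^2+O((|f|-1)^2)$ and $q=-r+O(||f|-1|)$. Together with (6.4), these give (2.2). ∎

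Let $H_1\subset H$ consist of the paths that are constant after time $1$. Write $Z_1=\sum_lW_l(\mathsf f_l)$, with $\mathsf f_l\in H_1^{\otimes l}$. Let $\delta\in(0,1)$ be a small number, to be fixed in Lemma 6.3. Choose $E\subset H_1$, of finite dimension $n$ and with orthogonal projection $\Pi$, such that
$$\|\mathsf f_l-\Pi^{\otimes l}\mathsf f_l\|\le\delta\quad\text{for all }l.\tag{6.5}$$

On the ball of radius $3$, the map $\Pi^\perp\nabla p$ and its derivative are bounded by $C\delta$. Thus, for $v\in E$ with $|v|<5/2$, the map $g\mapsto\Pi^\perp\nabla p(v+g)$ is a contraction of the ball of radius $\frac12$ in $E^\perp$. Its fixed point is $h(v)-v$. We have $h(v)\in H_1$, and $h(\cdot)$ is analytic by the implicit function theorem.

A maximizer $h_*$ of $p$ on the unit ball satisfies $G(h_*)=0$. By (6.4), $h_*=\nabla p(h_*)$, and so $h_*=h(\Pi h_*)$. Hence $\mathcal V_\lambda$ has positive volume for every $\lambda$.

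Apply Theorem 4.2 with $\mathsf G=G\circ h$ and with $\omega$ equal to $1$, $|\nabla\hat\beta|$, $|\hat\beta|$ or $|\hat\sigma|^2$, evaluated at $h(v)$. This gives $\kappa$ and $m$ satisfying (2.4). By (4.4), we also obtain
$$\lambda^{n-1}\int_{|v|\le2}e^{-\lambda^2G(h(v))/2}\,\bar\rho(h(v))\,dv\le C_EN(\lambda).\tag{6.6}$$
One space $E$ can serve for any two functions with the same principal part. Therefore $\kappa$ and $m$ depend only on $\hat\varphi$.

Let $\xi=\Pi B$, and let $\mathcal B\subset E$ be the centered ball of radius $3+10\sqrt n$. For a random variable $F\ge0$,
$$\mathbf EF=\frac{\lambda^n}{|\mathcal B|}\int_E\mathbf E[F;\xi-\lambda v\in\mathcal B]\,dv .\tag{6.7}$$
For $|v|\le2$ and $h=h(v)$, the Cameron–Martin formula turns the integrand into
$$\mathbf E[F^h\mathcal D;\xi\in\mathcal B],\qquad\mathcal D=e^{-\lambda B(h)-\lambda^2|h|^2/2}.$$
By (6.2) and the definition of $G$,
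$$\log\mathcal D=-\tfrac12\lambda^2-\lambda^2G(h)+K\lambda^2q(h)^2-S_1^h+R_1-\lambda B(h-\nabla p(h)).\tag{6.8}$$
Since $h-\nabla p(h)\in E$, inequality (6.4) bounds the last term in absolute value by $C_E\lambda\sqrt{G(h)}$ on $\{\xi\in\mathcal B\}$.

### 6.3. The upper bound

**Lemma 6.3.** *If $\delta$ is small enough, then $\mathcal R(\lambda)\le C_E\Phi(\lambda)$.*

*Proof.* Apply (6.7) to $F=\rho_1\mathbf 1\{|S_1|\le1\}$. By the Cauchy–Schwarz inequality, the region $|v|>2$ contributes at most
$$\mathbf E[\rho_1;|\xi|\ge2\lambda-C_E]\le e^{-\lambda^2+o(\lambda^2)}.$$
Now fix $|v|\le2$ and write $h=h(v)$, $G=G(h)$ and $q=q(h)$. Stars refer to $\mathcal B$.

*Step 1: exponential moments.* Put $F_1=B(\nabla p(h))$. By (4.2), we can write $R_1=\sum_{j=2}^b\lambda^{2-j}F_j$, with $F_j\in\mathcal P_j$ and $\|F_j\|_2\le C$. Here the remainders of chaos orders $0$ and $1$ are included in $F_2$; they vanish if $b=1$. By (6.5), for each $j\ge1$ the projection of the $j$-th kernel of $F_j$ on $(E^\perp)^{\otimes j}$ has norm at most $C\delta$.

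Let $\Theta=\max_{1\le j\le b}(F_j^*)^{1/j}$, which is a function of $\eta$. By (4.3),
$$\|\Theta\|_s\le C\delta^{1/b}\sqrt s+C_Es^{1/2-1/(2b)}.$$
Expanding the exponential, we see that for any prescribed $A$ we can choose $\delta$ so that
$$\mathbf Ee^{A\Theta^2}\le C_E.\tag{6.9}$$
We have $\|\mathcal D\|_2\le e^{9\lambda^2/2}$ and $\|\rho_1^h\|_4\le C\lambda^2$. If $A\ge24$, Hölder's inequality shows that the event $\{\Theta>\lambda\}$ contributes at most $C_E\lambda^2e^{-3\lambda^2/2}$ to the integrand in (6.7).

*Step 2: the density.* On $\{\Theta\le\lambda\}$ we have $R_1^*\le b\Theta^2$. If in addition $\xi\in\mathcal B$ and $|S_1^h|\le1$, then (6.2) gives $\lambda|q|\le1+(b+1)\Theta$. On this event, (6.8) yields
$$\mathcal D\le C_E\exp\big(-\tfrac12\lambda^2-\tfrac34\lambda^2G+C_1\Theta^2\big),\tag{6.10}$$
where $C_1$ depends only on $b$. We now fix $\delta$ and $E$ so that (6.9) holds with $A=\max(24,2C_1+1)$.

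*Step 3: anticoncentration.* We claim that, on $\{\Theta\le\lambda\}$,
$$\mathbf P\{\xi\in\mathcal B,\ |S_1^h|\le1\mid\eta\}\le C\lambda^{-1}(1+\Theta^2+\lambda\sqrt G).\tag{6.11}$$
By (6.4) and $|h-v|\le\frac12$, there is $c_0>0$ such that $G\le c_0$ implies $|\Pi\nabla p(h)|\ge\frac12$. Suppose that $G\le c_0$ and $b\Theta^2\le\lambda/4$. Then, throughout the convex set $\mathcal B$, the derivative of $S_1^h$ in the direction of $\Pi\nabla p(h)$ is at least $\lambda/4$. The probability is then at most $C/\lambda$. In the remaining cases, the right side of (6.11) is at least $1$ if $C$ is large.

Combine (6.10) and (6.11), and apply the Cauchy–Schwarz inequality with (6.3) and (6.9). The event $\{\Theta\le\lambda\}$ contributes at most
$$C\lambda^{-1}e^{-\lambda^2/2}e^{-\lambda^2G/2}\bar\rho(h)$$
to the integrand in (6.7). Integration in $v$ and (6.6) finish the proof. ∎

*Proof of the upper bound in Proposition 6.1.* Let $\tau$ be the first time $t\ge1$ with $S_t=0$. On $\{\tau\le2\}$, define $\tau'$ by $\int_\tau^{\tau'}\rho_t\,dt/t=1/8$. Since $\rho\ge1$, we have $\tau'\le4$.

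On $[\tau,\tau']$, both the total variation of the drift of $S$ and the quadratic variation of $S$ are at most $1/8$. By Doob's inequality, $|S|\le1$ on this whole interval with conditional probability at least $\frac12$. Hence
$$\tfrac1{16}\mathbf P\{\tau\le2\}\le\mathbf E\int_1^4\rho_t\mathbf 1\{|S_t|\le1\}\frac{dt}t=\mathcal R(\lambda)\log4 .$$

Next, let $\mu_i=\sqrt{\lambda^2+i}$ for $i\ge0$. The intervals with centers $\mu_i^b/b$ and radii $\mu_i^{b-2}$ cover $[\lambda^b/b,\infty)$. So
$$\mathbf P\{S_1\ge0\}\le\sum_i\mathcal R(\mu_i)\le C\Phi(\lambda).$$
Since $\{\max_{[1,2]}S\ge0\}\subset\{S_1\ge0\}\cup\{\tau\le2\}$, the upper bound follows. ∎

### 6.4. The lower bound

We must show that a typical high excursion has bounded length when time is measured by $\rho_t\,dt/t$. The next lemma is the deterministic part of this statement. Its proof uses bounds on polynomial degrees in place of any nondegeneracy assumption.

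**Lemma 6.4.** *Let $h=h(v)$ with $v\in\mathcal V_\lambda$, and put $\Delta(t)=\lambda^2(p_1(h)-p_t(h))$. Then, for $t\in[1,2]$,*
$$\lambda^2|\nabla p_t(h)-\nabla p_1(h)|^2\le C(1+|\Delta(t)|).\tag{6.12}$$
*Moreover,*
$$\int_1^2\frac{\bar\rho_t(h)}{(1+|\Delta(t)|)^2}\,dt\le C.\tag{6.13}$$

*Proof.* We have $|q_1(h)|\le1/\lambda$ and $|\Delta|\le C\lambda^2$. Hence
$$\lambda^2G_t(h)=\lambda^2G_1(h)+\Delta+K\lambda^2(q_t^2-q_1^2)\le C(1+|\Delta|).$$
Now (6.4), applied at times $t$ and $1$, gives (6.12).

Since $\dot h=0$ after time $1$, the function $t^{a/2}p_t(h)$ is a polynomial of degree at most $a$ on $[1,2]$. Thus $[1,2]$ splits into at most $a+1$ intervals on which $\Delta$ is monotone. By summing over dyadic values of $A$, it suffices to prove
$$\int_I\bar\rho_t(h)\,dt\le CA\tag{6.14}$$
for every interval $I=[t_1,t_1+\ell]\subset[1,2]$ on which $\Delta$ is monotone and $1+|\Delta|\le A$.

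By (2.3), $\lambda^2\hat\beta_t(h)=-t\Delta'(t)$ for $t>1$. So $\int_I\lambda^2|\hat\beta_t(h)|\,dt\le4A$.

For the other terms, let $\mathsf k(t,s)$ be the derivative at time $s$ of the path $\nabla p_t(h)$. It vanishes for $s>t$. For $s\le t$, the components of $t^{a/2}\mathsf k(t,s)$ are linear combinations of products of an iterated integral of $h$ over $[0,s]$ and one over $[s,t]$. Consequently, $t^{a/2}\mathsf k(t,s)$ is a polynomial of degree at most $a$

* in $t\ge\max(1,s)$, for each fixed $s$;
* jointly in $(t,s)$, on the region $1\le s\le t$.

Differentiating (2.3) with respect to $f$ at $h$ gives, for $t>1$,
$$\hat\sigma_t(h)=\sqrt t\,\mathsf k(t,t),\qquad|\nabla\hat\beta_t(h)|^2=t^2\int_0^t|\partial_t\mathsf k(t,s)|^2ds .$$
By (6.12),
$$\int_0^t|\mathsf k(t,s)-\mathsf k(1,s)|^2ds\le CA\lambda^{-2},\qquad t\in I.\tag{6.15}$$

On the triangle $t_1<s\le t\le t_1+\ell$, this gives $\iint|\mathsf k|^2\le CA\lambda^{-2}\ell$. Rescale the triangle to unit size and use the equivalence of norms on polynomials of bounded degree. Throughout the triangle we obtain
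$$|\mathsf k|^2\le CA\lambda^{-2}\ell^{-1},\qquad|\partial_t\mathsf k|^2\le CA\lambda^{-2}\ell^{-3}.$$

For $s\le t_1$, the function $t^{a/2}(\mathsf k(t,s)-\mathsf k(1,s))$ is a polynomial of bounded degree in $\sqrt t$ on $I$. The same argument gives
$$\sup_{t\in I}|\partial_t\mathsf k(t,s)|^2\le C\ell^{-3}\int_I|\mathsf k(t,s)-\mathsf k(1,s)|^2dt .$$
Integrate this over $s\le t_1$ and use (6.15). Together with the bounds on the triangle, this shows that on $I$,
$$\lambda^2|\hat\sigma_t(h)|^2\le CA/\ell,\qquad\lambda|\nabla\hat\beta_t(h)|\le C\sqrt A/\ell .$$
This proves (6.14). ∎

Put $T_s=\int_s^{2s}\rho_t\mathbf 1\{|S_t|\le1\}\,dt/t$.

**Lemma 6.5.** *There are $\Lambda,c>0$ such that, for all large $\lambda$,*
$$\mathbf E[\rho_1;\ |S_1|\le1,\ T_1\le\Lambda]\ge c\,\Phi(\lambda).$$

*Proof.* By (6.7) and (2.4), it suffices to prove the following for $v\in\mathcal V_\lambda$ and $h=h(v)$:
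$$\mathbf E[\rho_1^h\mathcal D;\ \xi\in\mathcal B,\ |S_1^h|\le1,\ T_1^h\le\Lambda]\ge c\lambda^{-1}e^{-\lambda^2/2}\bar\rho(h).\tag{6.16}$$
By Lemma 6.2,
$$|q(h)|\le1/\lambda,\qquad|h-\nabla p(h)|+\big||h|-1\big|\le C/\lambda.\tag{6.17}$$
Let $\nu=h/|h|$, $\zeta=B(\nu)$ and $B'=B-\zeta\nu$. In this proof, stars refer to the line $\mathbf R\nu$ and the ball $|\zeta|\le3$. Starred variables are thus functions of $B'$, which is independent of $\zeta$.

*Step 1: the sojourn time.* Put $U_t=S_t^h-S_1^h+\Delta(t)$. By (6.2), (6.12) and (4.3),
$$\|U_t^*\|_8\le C(1+|\Delta(t)|)^{1/2}.$$
Therefore $\mathbf P\{U_t^*\ge|\Delta(t)|-2\}\le C(1+|\Delta(t)|)^{-4}$. On $\{|\zeta|\le3,\ |S_1^h|\le1\}$ we have
$$T_1^h\le T^*:=\int_1^2\rho_t^*\,\mathbf 1\{U_t^*\ge|\Delta(t)|-2\}\,dt .$$
The Cauchy–Schwarz inequality, (6.3) and (6.13) give $\mathbf ET^*\le C$.

*Step 2: a good event.* Let $\chi$ be the component of $\nabla\hat\beta(h)$ orthogonal to $\nu$. Let $\mathcal A$ be the event, depending only on $B'$, on which:

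* $T^*$, $R_1^*$, $(R'_1)^*$, $(R''_1)^*$ and $\lambda|B'(\nabla p(h))|$ are all at most $\Lambda$;
* $|\Pi B'|\le10\sqrt n$;
* $\operatorname{sgn}(\hat\beta(h))\,B'(\chi)\ge|\chi|$, with $\operatorname{sgn}0=1$.

The variables in the first condition have bounded expectations; for the last of them, use $B'(h)=0$ and (6.17). The second condition fails with probability at most $0.01$. The third holds with probability at least $0.15$. We fix $\Lambda$ so that $\mathbf P(\mathcal A)\ge0.1$.

*Step 3: the level.* Work on $\mathcal A\cap\{|\zeta|\le3\}$, where $\xi\in\mathcal B$. By (6.2) and (6.17),
$$S_1^h=\lambda(\zeta+\lambda q(h))+O(1),\qquad\partial_\zeta S_1^h=\lambda+O(1).$$
So $S_1^h$ vanishes at some $\zeta\in[-2,2]$, and $|S_1^h|\le1$ on a subinterval of $[-3,3]$ of length at least $1/\lambda$. The event
$$\mathcal A'=\mathcal A\cap\{|\zeta|\le3,\ |S_1^h|\le1\}$$
therefore has probability at least $c/\lambda$. On $\mathcal A'$ we have $T_1^h\le\Lambda$, and $\mathcal D\ge ce^{-\lambda^2/2}$ by (6.8).

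*Step 4: the weight.* Euler's identity gives $\langle\nabla\hat\beta(h),\nu\rangle=b\hat\beta(h)/|h|$. Hence
$$\lambda^{2-b}\beta_1^h=\lambda^2\hat\beta(h)\Big(1+\frac{b\zeta}{\lambda|h|}\Big)+\lambda B'(\chi)+R_1' .$$
On $\mathcal A'$ the first two terms do not have opposite signs. So, for large $\lambda$,
$$\lambda^{2-b}|\beta_1^h|\ge\tfrac12\lambda^2|\hat\beta(h)|+\lambda|\chi|-\Lambda .$$
Also $|\nabla\hat\beta(h)|\le|\chi|+2b|\hat\beta(h)|$ and $\lambda|\hat\sigma(h)|\le\lambda^{2-b}|\sigma_1^h|+\Lambda$. Since $\rho_1^h\ge1$, we conclude that $\rho_1^h\ge c\bar\rho(h)$ on $\mathcal A'$. This proves (6.16). ∎

*Proof of the lower bound in Proposition 6.1.* Pathwise,
$$\int_1^2\rho_s\mathbf 1\{|S_s|\le1,\ T_s\le\Lambda\}\frac{ds}s\le\Lambda\,\mathbf 1\Big\{\max_{[1,2]}S\ge-1\Big\}.$$
Indeed, if the left side is positive, it is at most $T_{s_0}$, where $s_0$ is the first $s\in[1,2]$ with $T_s\le\Lambda$. Take expectations, and use scale invariance and Lemma 6.5:
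$$\mathbf P\Big\{\max_{[1,2]}Z\ge\lambda^b/b-\lambda^{b-2}\Big\}\ge c\,\Phi(\lambda).$$
Apply this with $\lambda+2/\lambda$ in place of $\lambda$. Since $\Phi(\lambda+O(1/\lambda))\asymp\Phi(\lambda)$, the proposition follows. ∎

### 6.5. The Borel–Cantelli argument

Let $\lambda(\cdot)$ be as in Theorem 2.3. Put $t_j=2^{-j}$ and $\lambda_j=\lambda(t_j)$. Since $\Phi$ is eventually decreasing, the integral converges if and only if $\sum\Phi(\lambda_j)<\infty$. On $[t_j,2t_j]$ we have $\lambda_{j-1}\le\lambda(t)\le\lambda_j$.

*Convergent case.* Put $\mu_j=\min(\lambda_{j-1},2\sqrt{\log j})$. Then $\sum\Phi(\mu_j-1/\mu_j)<\infty$. By Proposition 6.1 and the Borel–Cantelli lemma, almost surely
$$\max_{[t_j,2t_j]}Z<(\mu_j-1/\mu_j)^b/b\le\mu_j^b/b-c\mu_j^{b-2}$$
for all large $j$. The margin $c\mu_j^{b-2}$ dominates the error $O(t_j^{1/4})$ in (6.1). So the probability in the theorem is $0$.

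*Divergent case.* Put $\mu_j=\lambda_j+1/\lambda_j$ and $A_j=\{\max_{[t_j,2t_j]}Z\ge\mu_j^b/b\}$. Let $l_0$ be a large integer, and let $\mathcal N$ be the set of large multiples $j$ of $l_0$ with $\lambda_j\le2\sqrt{\log j}$. By monotonicity, $\sum\mathbf P(A_j)$ diverges along the multiples of $l_0$. The terms with $\lambda_j>2\sqrt{\log j}$ have a finite sum. Hence the series diverges along $\mathcal N$.

By (6.1) and Blumenthal's zero–one law, it suffices to show that, with positive probability, $A_j$ occurs for infinitely many $j\in\mathcal N$.

For $\theta\in(0,1]$, define $I_w^\theta$ and $Z^\theta$ by replacing $B^i_t$ with $B^i_t-B^i_{t\wedge\theta}$ for $i\ge1$. These processes are independent of $(B_t)_{t\le\theta}$. Induction on $w$, using the Burkholder–Davis–Gundy inequality with constant $C\sqrt s$, gives
$$\big\|\max_{[0,2]}|I_w-I_w^\theta|\big\|_s\le Cs^{b(w)/2}\sqrt\theta,\qquad s\ge2 .$$
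Hence
$$\mathbf P\{\max_{[1,2]}|Z-Z^\theta|>y\}\le C\exp\big(-c(y/\sqrt\theta)^{2/b}\big).$$
Scale time by $t_j$ and take $\theta=2^{1-l}$. For all $l\ge1$ and $y>0$ we obtain
$$\mathbf P(A_j\cap A_{j+l})\le\mathbf P\Big\{\max_{[1,2]}Z\ge\mu_j^b/b-2y\Big\}\mathbf P(A_{j+l})+C\exp\big(-c(2^{l/2}y)^{2/b}\big).\tag{6.18}$$

If $2^{l/2}\ge\mu_j^3$, take $y=\mu_j^{b-2}$. By Proposition 6.1, the first term in (6.18) is at most $C\mathbf P(A_j)\mathbf P(A_{j+l})$. The second terms, summed over these $l$, are at most $C\exp(-c\mu_j^{2+2/b})\le C\mathbf P(A_j)$.

If $l\ge l_0$ and $2^{l/2}<\mu_j^3$, take $y=\mu_j^b/(4b)$. Since $\mu_{j+l}\ge\mu_j$, the first term is at most $Ce^{-c\mu_j^2}\mathbf P(A_j)$. The second is at most $Ce^{-\mu_j^2}$ once $l_0$ is large. There are only $O(\log\mu_j)$ such $l$, so their total contribution is also at most $C\mathbf P(A_j)$.

Let $\Sigma_J=\sum_{j\in\mathcal N,\,j\le J}\mathbf P(A_j)$, which tends to infinity. We have shown that
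$$\sum_{j,j'\in\mathcal N,\ j,j'\le J}\mathbf P(A_j\cap A_{j'})\le C\Sigma_J^2+C\Sigma_J .$$
By the Kochen–Stone lemma [KS], the probability that infinitely many of these events occur is at least the upper limit of $\Sigma_J^2$ divided by this double sum. That limit is positive, which completes the proof of Theorem 2.3. ∎
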